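# A residue proof of Novikov's effective reconstruction theorem in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov proved that the Faddeev scattering amplitude at $|\operatorname{Im}k|=\rho$ stably determines a potential of arbitrary size in $\mathbb R^3$, up to an error whose decay in $\rho$ improves with the smoothness of the potential. We give a short, self-contained proof for the same reconstruction algorithm. The integral equation behind the algorithm follows from the residue theorem applied to the Born series. Both estimates that we need reduce to the average of $|\sigma-a|^{-\alpha}$ over a circle. The proof also removes the smallness condition on the cutoff parameter $\tau$.

## 1. The theorem

### Setting

Dot products are complex bilinear, and all functions are Borel. Put $w_m(p)=(1+|p|)^{-m}$. For a function $U$ of $p\in\mathbb R^3$, and possibly of other variables, let
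$$\|U\|_m=\sup |U|/w_m(p).$$

Let $k\in\mathbb C^3\setminus\{0\}$ with $k^2=0$. Its real and imaginary parts are orthogonal and have a common length $t=t(k)$. The polynomial
$$P_k(\xi)=\xi^2+2k\cdot\xi=(\xi+k)^2,\qquad \xi\in\mathbb R^3,$$
vanishes on the circle $S_k$ with centre $-\operatorname{Re}k$, radius $t$, and axis parallel to $\operatorname{Im}k$.

Let $f=\hat v$ be the Fourier transform of the potential. The Faddeev amplitude is $h(k,k-p)=H(k,p)$, where
$$H(k,p)=f(p)-\int_{\mathbb R^3}\frac{f(p+\xi)H(k,-\xi)}{P_k(\xi)}\,d\xi. \tag{1}$$
Fix $\rho>0$ and $0<\tau\le1$, and put $R=2\tau\rho$. Define
$$\Omega=\{(k,p):k^2=0,\ p^2=2k\cdot p,\ p\neq0\},\qquad 
\Gamma=\{(k,p)\in\Omega:t(k)=\rho,\ |p|<R\}.$$
The data are $H|_\Gamma$. In [N09] they are called $h$ on $b\Theta_{\rho,\tau}$. In the Gel'fand–Calderón problem they can be computed from the Dirichlet-to-Neumann map [N88].

### Novikov's reconstruction

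For $p\ne0$, choose a positively oriented orthonormal frame $(p/|p|,\theta,\omega)$ and put $e=\theta+i\omega$. Expanding $k-p/2$ in $e,\bar e$ shows that the points of $\Omega$ over $p$ are
$$k=\frac p2+\frac{i|p|}4\big(\lambda\bar e+\lambda^{-1}e\big),\quad\lambda\in\mathbb C\setminus\{0\},
\qquad\text{with}\quad t=\frac{|p|}4\big(|\lambda|+|\lambda|^{-1}\big). \tag{2}$$

For $0<|p|<R$, define $r\in(0,1)$ by $\frac{|p|}4(r+r^{-1})=\rho$. The points over $p$ with $t>\rho$ form two punctured discs,
$$\lambda=(rz)^{\pm1},\qquad 0<|z|<1,$$
whose boundary circles lie in $\Gamma$. On either disc we write $k=k(z)$.

Let $X$ be the set $\{(k,p)\in\Omega:t>\rho\}$ with the centres of all these discs added. Let $Y$ be the part of $X$ where $|p|<R$, that is, the union of the discs. Functions on $Y$ are extended by zero to $X$.

For bounded $g$ on $\Gamma$ and for $U,V$ on $X$, define functions on $Y$, disc by disc:
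$$Tg(z,p)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{g(k(\zeta),p)}{\zeta-z}\,d\zeta,$$
$$B(U,V)(z,p)=\int_{|\zeta|<1}\int_{S_k}\frac{\xi\cdot\overline{k'(\zeta)}}{2t^2(\zeta-z)}\,U(k,-\xi)\,V(k+\xi,p+\xi)\,ds(\xi)\,dA(\zeta). \tag{3}$$
In (3), $k=k(\zeta)$, $ds$ is arc length, and $dA$ is area. The arguments of $U$ and $V$ lie in $X$ unless $\xi\in\{0,-p\}$. A change of frame only rotates the discs, so it does not affect $T$ or $B$.

The reconstruction solves
$$U=Tg+B(U,U)\quad\text{on }Y \tag{4}$$
by successive approximations. Its outputs $\hat v_g^\pm(p)$ are the values of $U$ at the centres of the two discs over $p$. This is scheme (6.2) of [N09] in the variable $z$. Section 5 checks the correspondence.

### Statement

**Theorem 1.** Let $0<\alpha<1$ and $1+\alpha\le\mu_0\le\mu$. There is a constant $K=K(\alpha,\mu)$ with the following property. Let $C>0$, $\|\hat v\|_\mu\le C$, $N\ge3C$, $0<\delta<1$ and $0<\tau\le1$. Suppose $\rho$ is so large that
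$$\varepsilon:=K\rho^{-\alpha}\le\frac{\delta}{4N}. \tag{5}$$
Call a bounded function $g$ on $\Gamma$ *admissible* if $\|Tg\|_{\mu_0}\le N$.

**(a) Solvability.** For admissible $g$, equation (4) has exactly one solution with $\|U\|_{\mu_0}\le2N$. The successive approximations starting from $0$ converge to it geometrically, with ratio at most $\delta$.

**(b) Stability.** For admissible $g_1,g_2$,
$$\|\hat v^\pm_{g_1}-\hat v^\pm_{g_2}\|_{\mu_0}\le(1-\delta)^{-1}\|T(g_1-g_2)\|_{\mu_0}.$$

**(c) Accuracy.** For $t(k)\ge\rho$, equation (1) has a unique solution with $\|H(k,\cdot)\|_\mu<\infty$. The data $g=H|_\Gamma$ are admissible, and
$$|\hat v(p)-\hat v_g^\pm(p)|\le\frac{48\,\varepsilon\,C^2}{(1+|p|)^{\mu_0}(1+2\tau\rho)^{\mu-\mu_0}},\qquad 0<|p|<2\tau\rho. \tag{6}$$

### Previous results

Novikov's theorem [N09, Theorem 2.1] assumes that $\hat v$ is continuous, $\|\hat v\|_\mu\le C$ and $2\le\mu_0<\mu$. It takes $\tau$ sufficiently small and $\rho$ sufficiently large, depending on $\mu,\mu_0,C,\delta$. It asserts solvability, stability, and the bound
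$$|\hat v(p)-\hat v^\pm(p)|\le c_5C^2(1+|p|)^{-\mu_0}\rho^{-(\mu-\mu_0)},\qquad 
c_5=\frac{3b_4}{(1-\delta)^3(2\tau)^{\mu-\mu_0}}, \tag{7}$$
where $b_4>0$ depends only on $\mu_0$. Theorem 1 implies all of this, including the constant (see Section 5).

The only earlier proof I know is the original one, whose machinery is used again in [N11]. It starts from the nonlinear $\bar\partial$-equation of Beals and Coifman [BC] (see also [HN]). From [N06] it imports bounds and continuity for (1), a three-term estimate of the nonlinearity, and bounds for the Cauchy transforms of those three terms (Proposition 3.1 and Lemmas 5.2 and 11.1 there). It then estimates the three Cauchy transforms again on small discs. The resulting bound for $B$ has size $\tau^2+\tau+\rho^{-1}$, which is why $\tau$ must be small.

Later work gives stability estimates for pairs of potentials [N11, IN] and iterative reconstructions in other settings [N15, BCLV, AS]. To my knowledge, none of these papers reproves this theorem.

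### What is new

1. **The integral equation comes from the residue theorem** for a rational function of one variable (Lemma 3). We never differentiate $H$ or prove that it is continuous. Neither the $\bar\partial$-equation nor the Cauchy–Green formula is used.
2. **One circle average replaces all the estimates listed above** (Lemma 2). No result from scattering theory is quoted in the proof.
3. **The statement is stronger.** Every $\tau\le1$ and every $\mu_0>1$ is allowed, $\hat v$ need not be continuous, and the error gains a factor $\rho^{-\alpha}$.

The algorithm and the final contraction argument are Novikov's. The shift $k\mapsto k+\xi$ in Lemma 3 is the mechanism behind the equation of [BC].

## 2. The estimates

**Lemma 2.** There is $K=K(\alpha,\mu)$ such that, with $\varepsilon=K\rho^{-\alpha}$, the following hold for $1+\alpha\le m\le\mu$.

(i) If $k^2=0$, $t(k)\ge\rho$ and $p\in\mathbb R^3$, then
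$$\int_{\mathbb R^3}\frac{w_m(\xi)\,w_m(p+\xi)}{|P_k(\xi)|}\,d\xi\le\varepsilon\,w_m(p).$$

(ii) We have $\|B(U,V)\|_m\le\varepsilon\|U\|_m\|V\|_m$. This remains true if the integrand in (3) is replaced by its absolute value.

*Proof.* Constants implicit in $\lesssim$ depend only on $\alpha$ and $\mu$. Put $\ell=\min(|\xi|,|p+\xi|)$. The longer of $\xi$ and $p+\xi$ has length at least $|p|/2$, so
$$w_m(\xi)\,w_m(p+\xi)\le2^\mu\,w_m(p)\,\ell^{-1-\alpha}. \tag{8}$$

For any circle $S$ of radius $t$ and any $a\in\mathbb R^3$,
$$\frac1{2\pi t}\int_S|\sigma-a|^{-\alpha}\,ds(\sigma)\le\frac{t^{-\alpha}}{1-\alpha}. \tag{9}$$
Indeed, let $\sigma_0$ be a point of $S$ nearest to $a$, and let $\varphi\in[-\pi,\pi]$ be the angle from $\sigma_0$ to $\sigma$. Then $|\sigma-a|\ge\frac12|\sigma-\sigma_0|\ge t|\varphi|/\pi$, and integration gives (9).

(i) Let $x$ be the distance from $\xi$ to the axis of $S_k$, and let $y$ be its signed height above the plane of $S_k$. Then $P_k(\xi)=x^2+(y+it)^2$. With $L=x^2+y^2+t^2$, this gives $|P_k(\xi)|^2=L^2-4x^2t^2$. Hence
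$$\frac1{|P_k(\xi)|}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\varphi}{L-2xt\cos\varphi}
=\frac1{2\pi t}\int_{S_k}\frac{ds(\sigma)}{|\xi-\sigma|^2}.$$
By translation, rotation and scaling,
$$\int_{\mathbb R^3}\frac{d\xi}{|\xi-a|^{1+\alpha}\,|\xi-\sigma|^{2}}=c_\alpha|\sigma-a|^{-\alpha}.$$
The constant $c_\alpha$ is finite because each exponent is less than $3$ and their sum exceeds $3$. These two identities and (9) give
$$\int_{\mathbb R^3}\frac{d\xi}{|\xi-a|^{1+\alpha}\,|P_k(\xi)|}\lesssim t^{-\alpha}\le\rho^{-\alpha}.$$
Apply this with $a=0$ and $a=-p$, and use (8).

(ii) By (2),
$$\zeta k'(\zeta)=\pm\frac{i|p|}4\big(\lambda\bar e-\lambda^{-1}e\big).$$
The number $|\xi\cdot e|=|\xi\cdot\bar e|$ is the distance from $\xi$ to the line $\mathbb Rp$, so it is at most $\ell$. Thus $|\xi\cdot k'(\zeta)|\le t\ell/|\zeta|$. Also, $t\ge|p|/(4r|\zeta|)\ge\rho/(2|\zeta|)$. By (8) and (9),
$$\int_{S_k}\frac{|\xi\cdot k'|}{t^2}\,w_m(\xi)w_m(p+\xi)\,ds
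\lesssim\frac{w_m(p)}{|\zeta|\,t}\int_{S_k}\ell^{-\alpha}\,ds
\lesssim\frac{w_m(p)}{|\zeta|\,t^{\alpha}}
\lesssim w_m(p)\,\rho^{-\alpha}|\zeta|^{\alpha-1}.$$
Finally,
$$|\zeta|^{\alpha-1}|\zeta-z|^{-1}\le|\zeta|^{\alpha-2}+|\zeta-z|^{\alpha-2}.$$
The integral of the right side over the unit disc is bounded uniformly for $|z|<1$. ∎

## 3. The integral equation

Take $K$ from Lemma 2 and assume (5), so that $\varepsilon C\le1/12$. By Lemma 2(i), for $t(k)\ge\rho$ the integral operator in (1) has norm at most $\varepsilon C$ with respect to $\|\cdot\|_\mu$. Hence (1) has a unique solution, the Born series $H=\sum_{n\ge0}H_n$. Here $H_0(k,p)=f(p)$, and for $n\geq 1$,
$$H_n(k,p)=(-1)^n\int_{\mathbb R^{3n}}\frac{\prod_{l=0}^nf(\xi_{l+1}-\xi_l)}{\prod_{l=1}^nP_k(\xi_l)}\,d\xi_1\cdots d\xi_n,\qquad \xi_0=-p,\quad\xi_{n+1}=0. \tag{10}$$

Let $H_n^*$ be the integral of the absolute value of this integrand, with $H_0^*=|f|$. Repeated use of Lemma 2(i) gives, for $t\ge\rho$,
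$$\|H_n^*\|_\mu\le C(\varepsilon C)^n,\qquad\|H\|_\mu\le2C. \tag{11}$$
At the centres of the discs, define $H=H_0=f(p)$ and $H_n=0$ for $n\ge1$. The bound $\|H\|_\mu\le2C$ then holds on all of $X$.

**Lemma 3.** On all of $Y$, including the centres,
$$H=T(H|_\Gamma)+B(H,H).$$

*Proof.* Fix $p$, one of its two discs, and a point $z$ with $|z|<1$.

*Step 1: $B$ as an integral over poles.* For $\xi\notin\mathbb Rp$, consider the rational function
$$Q_\xi(\zeta)=P_{k(\zeta)}(\xi)=\xi^2+p\cdot\xi+\frac{i|p|}2\big(\lambda\,\xi\cdot\bar e+\lambda^{-1}\xi\cdot e\big),\qquad\lambda=(r\zeta)^{\pm1}.$$
Since $|\xi\cdot e|=|\xi\cdot\bar e|\ne0$, it has a pole at $\zeta=0$. Its two zeros, counted with multiplicity, have a product of modulus $r^{-2}>1$. So it has at most one zero in the open unit disc, and such a zero is simple.

Let $E$ be the open set of $\xi\notin\mathbb Rp$ for which this zero $\zeta(\xi)$ exists. The level sets of $\zeta(\xi)$ are the circles $S_{k(\zeta)}$ with the points $0$ and $-p$ removed. We have $Q_\xi'=2\xi\cdot k'$, so the implicit function theorem gives
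$$\nabla\zeta=-\frac{\xi+k}{\xi\cdot k'}.$$
Here $(\xi+k)^2=0$ and $t(\xi+k)=t$. Therefore $\nabla\operatorname{Re}\zeta$ and $\nabla\operatorname{Im}\zeta$ are orthogonal and both have length $t/|\xi\cdot k'|$. The coarea formula gives $d\xi=t^{-2}|\xi\cdot k'|^2\,ds\,dA$, and (3) becomes
$$B(U,V)(z,p)=\int_E\frac{U(k,-\xi)\,V(k+\xi,p+\xi)}{Q_\xi'(\zeta)\,(\zeta-z)}\,d\xi,\qquad\zeta=\zeta(\xi),\quad k=k(\zeta). \tag{12}$$
The same change of variables applies to the absolute values of the integrands.

*Step 2: residues.* Let $n\ge1$ and $F=\prod_{l=1}^nQ_{\xi_l}^{-1}$. For almost every $(\xi_1,\dots,\xi_n)$:

- no $\xi_l$ lies on $\mathbb Rp$;
- $F$ has no pole on the unit circle;
- the points $\zeta_j=\zeta(\xi_j)$, for $\xi_j\in E$, differ from each other and from $z$.

Indeed, with the other variables fixed, each exception confines one variable to a line, a circle, or a smooth one-parameter family of circles. These are null sets in $\mathbb R^3$.

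The function $F$ is holomorphic at $0$, with $F(0)=0$. The residue theorem gives
$$F(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{F(\zeta)\,d\zeta}{\zeta-z}
-\sum_{j=1}^n\frac{\mathbf 1_E(\xi_j)}{Q'_{\xi_j}(\zeta_j)(\zeta_j-z)}\prod_{l\ne j}\frac1{P_{k(\zeta_j)}(\xi_l)}. \tag{13}$$

*Step 3: integration.* Multiply (13) by $(-1)^n\prod_{l=0}^nf(\xi_{l+1}-\xi_l)$ and integrate over $\xi_1,\dots,\xi_n$. The left side gives the value of $H_n$ at $z$, also when $z=0$. The contour term gives $T(H_n|_\Gamma)$. Both integrals converge absolutely by (11).

In the $j$-th residue term, fix $\xi_j=\xi\in E$ and put $k=k(\zeta(\xi))$. The remaining integral splits into two factors of the form (10).

- The variables $\xi_l$ with $l>j$ give $(-1)^{n-j}H_{n-j}(k,-\xi)$.
- For $l<j$, use $(k+\xi)^2=0$ to write $P_k(\xi_l)=P_{k+\xi}(\xi_l-\xi)$. After translation by $\xi$, these variables give $(-1)^{j-1}H_{j-1}(k+\xi,p+\xi)$.

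The total sign is $-(-1)^n(-1)^{n-j}(-1)^{j-1}=+1$. By (12), this term contributes $B(H_{n-j},H_{j-1})$.

The same computation with absolute values produces the absolute version of (12) for $H^*_{n-j}$ and $H^*_{j-1}$. That is finite by (11) and Lemma 2(ii), which justifies the use of Fubini's theorem. We have proved
$$H_n=T(H_n|_\Gamma)+\sum_{j=1}^nB(H_{n-j},H_{j-1}).$$
This also holds for $n=0$, because $H_0$ is constant on the disc. Now sum over $n$. All the series converge absolutely by (11) and Lemma 2(ii). ∎

## 4. Proof of Theorem 1

Write $\|\cdot\|=\|\cdot\|_{\mu_0}$. By bilinearity and Lemma 2(ii),
$$\|B(U,U)-B(V,V)\|\le\varepsilon\,(\|U\|+\|V\|)\,\|U-V\|. \tag{14}$$

**(a)** The map $U\mapsto Tg+B(U,U)$ preserves the ball $\|U\|\le2N$, since $N+4\varepsilon N^2\le2N$. By (14), its Lipschitz constant there is at most $4\varepsilon N\le\delta$. Apply the contraction principle.

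**(b)** The two solutions satisfy
$$\|U_1-U_2\|\le\|T(g_1-g_2)\|+\delta\|U_1-U_2\|.$$
Rearrange and evaluate at the centres.

**(c)** Equation (1) was solved in Section 3. For $g=H|_\Gamma$, Lemma 3, Lemma 2(ii) and (11) give
$$\|Tg\|\le2C+4\varepsilon C^2\le3C.$$
So $g$ is admissible. Part (a), with $3C$ in place of $N$, shows that the solution of (4) satisfies $\|U\|\le6C$.

Put $D=\|\mathbf 1_YH-U\|$. Outside $Y$ we have $U=0$ and $|p|\ge R$, so (11) gives
$$\|H-U\|\le D+2C(1+R)^{\mu_0-\mu}.$$
On $Y$, Lemma 3 and (4) give $H-U=B(H,H)-B(U,U)$. By (14),
$$D\le8\varepsilon C\,\big(D+2C(1+R)^{\mu_0-\mu}\big).$$
Since $8\varepsilon C\le2/3$, we obtain $D\le48\varepsilon C^2(1+R)^{\mu_0-\mu}$. At the centres, $H-U=\hat v-\hat v_g^\pm$. This proves (6). ∎

## 5. Theorem 1 contains Novikov's theorem

This section only translates notation. Equation numbers containing a decimal point refer to the arXiv version of [N09].

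**The algorithms coincide.** Our coordinates (2) are (3.12b). Put
$$b=\tfrac{|p|}4\big(|\lambda|-|\lambda|^{-1}\big),\qquad k^\perp=\operatorname{Im}k\times\operatorname{Re}k/t.$$
Novikov parametrizes $S_k$ by $\xi=(\cos\varphi-1)\operatorname{Re}k+\sin\varphi\,k^\perp$. His bracket (3.23) is
$$\{U,V\}=-\frac{\pi}{2\bar\lambda}\int_{-\pi}^\pi\Big(b(\cos\varphi-1)-\frac{|p|}2\sin\varphi\Big)U(k,-\xi)V(k+\xi,p+\xi)\,d\varphi.$$

The real factor in parentheses equals $t^{-1}\xi\cdot\lambda\partial_\lambda k$. To check this, rotate the frame so that $\lambda>0$, which changes neither quantity. Then
$$\operatorname{Im}k=t\theta,\qquad\operatorname{Re}k=b\omega+\frac p2,\qquad k^\perp=b\frac p{|p|}-\frac{|p|}2\omega,\qquad\lambda\partial_\lambda k=ib\theta+t\omega,$$
and the equality follows. Since $ds=t\,d\varphi$,
$$-\frac1\pi\{U,V\}=\int_{S_k}\frac{\xi\cdot\overline{\partial_\lambda k}}{2t^2}\,U(k,-\xi)V(k+\xi,p+\xi)\,ds.$$
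(The constant printed in (3.5) differs from that in (3.23) by a factor of $4$. The algorithm is defined by (3.23).)

At an evaluation point $\lambda_0$, the Cauchy kernels in (4.12) and (4.13) for the two discs are
$$\frac{d\lambda}{\lambda-\lambda_0}\qquad\text{and}\qquad\frac{\lambda_0\,d\lambda}{\lambda(\lambda-\lambda_0)}.$$
Under $\lambda=(r\zeta)^{\pm1}$ and $\lambda_0=(rz)^{\pm1}$, both become $d\zeta/(\zeta-z)$. The minus sign in (4.12b) compensates for the reversed orientation of the circle. Moreover,
$$\overline{\partial_\lambda k}\,dA(\lambda)=\overline{k'(\zeta)}\,\frac{d\lambda}{d\zeta}\,dA(\zeta).$$

Hence Novikov's $H^0$ is $Tg$, and his $M_{\rho,\tau}(U)$ is $B(U,U)$. His equation (4.31) is (4), and his output (5.3) is the right side of (4) at $z=0$. He defines these objects only for $p$ outside a fixed line through the origin. This changes no integral, because a line meets a circle in at most two points.

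**The conclusions follow.** Given $2\le\mu_0<\mu$, take
$$\alpha=\frac12,\qquad N=\max\Big\{3C,\ \frac C{1-\delta}\Big(1+\frac{b_4C}{1-\delta}\Big)\Big\}.$$
The threshold $\rho_1(\mu,\mu_0,C,\delta)$ of (4.36) is specified only as sufficiently large. Take it large enough that (5) and $16\varepsilon\le b_4$ also hold for $\rho\ge\rho_1$. Then (6) implies (7), which is (2.7) with the constant (6.4).

Stability in [N09] is stated in terms of the radial boundary values $T_bg$ of $Tg$. For bounded $g$, the function $Tg$ lies in the Hardy space $H^2$ of each disc. It is therefore the Poisson integral of its boundary values, and $\|Tg\|_{\mu_0}\le\|T_bg\|_{\mu_0}$. So all the perturbed data allowed by (6.5)–(6.7) are admissible, and part (b) gives the stability estimate (6.10) with the same constant.

## 6. A variant using one datum per frequency

If one wants the error bound and stability but not the particular algorithm (4), then Lemma 2(i) alone suffices. The idea is to subtract the nonlinear Born terms iteratively, as is done in other settings in [N15, BCLV, AS].

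Let $\chi$ be the indicator function of $\{0<|p|<R\}$. On this set choose a Borel map $\kappa$ with $(\kappa(p),p)\in\Gamma$. Write $H_n[u]$ for (10) with $u$ in place of $f$, and put
$$W(u)(p)=\chi(p)\sum_{n\ge1}H_n[u](\kappa(p),p).$$
Again $\|\cdot\|=\|\cdot\|_{\mu_0}$.

**Proposition 4.** Assume the hypotheses of Theorem 1 with $\delta\le1/2$. If $G=\chi G$ and $\|G\|\le3C$, then the iteration $u\mapsto G-W(u)$, started at $0$, converges to a function $u_G$. For two such data,
$$\|u_{G_1}-u_{G_2}\|\le(1-\delta)^{-1}\|G_1-G_2\|.$$
For the exact data $G(p)=\chi(p)H(\kappa(p),p)$,
$$\|\chi\hat v-u_G\|\le24\,\varepsilon C^2(1+R)^{\mu_0-\mu}.$$

*Proof.* By Lemma 2(i), $H_n[u]$ is the diagonal of an $(n+1)$-linear map of norm at most $\varepsilon^n$. Put $q=4\varepsilon C\le\delta/3\le1/6$. On the ball $\|u\|\le4C$,
$$\|W(u)\|\le\frac{4Cq}{1-q}\le C,\qquad\operatorname{Lip}W\le\sum_{n\ge1}(n+1)q^n\le3q\le\delta.$$
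The contraction principle gives convergence and stability.

The exact data satisfy $G=\chi f+W(f)$, so $\|G\|\le2C$ and $\chi f-u_G=W(u_G)-W(f)$. The value $f(0)$ does not affect $W(f)$. Hence $D=\|\chi f-u_G\|$ satisfies
$$D\le3q\,\big(D+C(1+R)^{\mu_0-\mu}\big).$$
Since $3q\le1/2$, the error bound follows. ∎

## References

[AS] G. S. Alberti and M. Santacesaria, *Calderón's inverse problem with a finite number of measurements*, arXiv:1803.04224.

[BC] R. Beals and R. R. Coifman, *Multidimensional inverse scattering and nonlinear partial differential equations*, Proc. Sympos. Pure Math. 43 (1985), 45–70.

[BCLV] J. A. Barceló, C. Castro, T. Luque and M. C. Vilela, *A new convergent algorithm to approximate potentials from fixed angle scattering data*, arXiv:1807.04820.

[HN] G. M. Henkin and R. G. Novikov, *The $\bar\partial$-equation in the multidimensional inverse scattering problem*, Russian Math. Surveys 42:3 (1987), 109–180.

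[IN] M. Isaev and R. G. Novikov, *Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem*, arXiv:1404.0342.

[N88] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. 22 (1988), 263–272.

[N06] R. G. Novikov, *On non-overdetermined inverse scattering at zero energy in three dimensions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 5 (2006), 279–328; arXiv:math/0605792 (whose numbering we use).

[N09] R. G. Novikov, *An effectivization of the global reconstruction in the Gel'fand–Calderon inverse problem in three dimensions*, Contemp. Math. 494 (2009), 161–184; arXiv:0810.3485.

[N11] R. G. Novikov, *New global stability estimates for the Gel'fand–Calderon inverse problem*, Inverse Problems 27 (2011), 015001; arXiv:1002.0153.

[N15] R. G. Novikov, *An iterative approach to non-overdetermined inverse scattering at fixed energy*, Sb. Math. 206 (2015), 120–134.
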